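\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\hfill$\blacksquare$\par\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}

\begin{document}

\title{Isometric actions on $L_p$-spaces and invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marrakchi and de la Salle proved that an affine isometric action on $L_p$ can be converted, for every $q>p$, into an action on $L_q$ whose linear part preserves a measure. They asked whether this is possible for $q=p$. We show that the answer is positive exactly when $p\leq1$ or $p=2$.

For $p>2$ the failure already occurs at the level of fixed points. We construct a finitely generated Kazhdan group which acts on $L_p$ with unbounded orbits, although each of its actions on $L_p$ with measure-preserving linear part has a fixed point. The same group has the fixed-point property on every sequence space $\ell_q$, $1\leq q<\infty$.
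\end{abstract}

\section{Introduction}

A countable group with property $(T)$ fixes a point whenever it acts by affine isometries on an $L_p$-space with $1\leq p\leq2$ (see \cite{BFGM} and \cite{BGM}). For large $p$ this is no longer true. Actions without fixed points were found by Pansu \cite{Pa} for $Sp(n,1)$, and by Bourdon--Pajot \cite{BP}, Yu \cite{Yu} and Nica \cite{Ni} for non-elementary hyperbolic groups.

When $p\neq2$, the linear part of an isometric action on $L_p(Y,\nu)$ comes from an action on $Y$ which need only preserve the class of $\nu$. In all the constructions just mentioned it preserves $\nu$ itself, and in \cite{BP} and \cite{Yu} the measure $\nu$ is a counting measure. This paper is about what is lost by considering only such actions. Throughout, an \emph{action on $L_p$} is an action by affine isometries on the $L_p$-space of a standard $\sigma$-finite measure space.

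\begin{df}{\rm
Let $\alpha(g)f=\pi(g)f+b(g)$ be an action of $G$ on $L_p(Y,\nu)$, with $\pi(g)f=a_g\cdot(f\circ g^{-1})$ for a nonsingular action of $G$ on $Y$. We call $\alpha$ \emph{measure-preserving} if $G$ preserves $\nu$, so that $|a_g|=1$. We call $b$ a \emph{formal coboundary} if $b(g)=\pi(g)h-h$ for some measurable function $h$ on $Y$.}
\end{df}

Marrakchi and de la Salle showed that nothing is lost if the exponent is allowed to increase. Let $0<p<q<\infty$, and let $\alpha$ be an action of $G$ on $L_p$. By Theorem 4.3 in \cite{MS}, there is a measure-preserving action $\alpha'$ on $L_q$, whose cocycle is the formal coboundary of a bounded function, such that
$$\|\alpha'(g)0\|_q^q=\|\alpha(g)0\|_p^p\quad\text{for all }g\in G.$$
They asked whether this remains true for $q=p$, and if not, whether one can at least find a measure-preserving $\alpha'$ (Question 4.5 in \cite{MS}). Our main result gives a negative answer for every $p>2$, even if $\alpha'$ is only required to have unbounded orbits.

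\begin{thm}\label{main}
For every real number $p>2$ there is a finitely generated group $\Gamma_p$ with property $(T)$ such that the following hold for all $1\leq q<\infty$.
\begin{enumerate}
\item[(i)] $\Gamma_p$ has an action on $L_q$ without fixed point if and only if $q\geq p$.
\item[(ii)] $\Gamma_p$ has a measure-preserving action on $L_q$ without fixed point if and only if $q>p$. The same is true for actions whose cocycle is a formal coboundary.
\item[(iii)] Every action of $\Gamma_p$ on $\ell_q$ has a fixed point.
\end{enumerate}
\end{thm}

For a finitely generated group, the exponents $q\geq1$ for which there is an action on $L_q$ without fixed point form a closed set. This follows from an ultraproduct argument of Fisher and Margulis (see Section 3.c in \cite{BFGM} and the introduction of \cite{MS}). Part (ii) shows that closedness fails within the class of measure-preserving actions. Part (iii) shows that the spaces $\ell_q$, even all taken together, do not detect the fixed-point property on $L_p$. We know of no earlier finitely generated Kazhdan group with this behaviour.

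Our second result determines the exponents for which an invariant measure can always be arranged.

\begin{thm}\label{exact}
Let $0<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every action $\alpha$ of a countable group $G$ on $L_p$, there is a measure-preserving action $\alpha'$ of $G$ on $L_p$ with $\|\alpha'(g)0\|_p=\|\alpha(g)0\|_p$ for all $g\in G$.
\item[(b)] $p\leq1$ or $p=2$.
\end{enumerate}
\end{thm}

The main point is that (a) implies (b). In the other direction, the case $p=2$ is the classical Gaussian construction, and the case $p\leq 1$ is a variant of constructions in \cite{CDH} and \cite{MS}.

The group $\Gamma_p$ is the semidirect product of $SL_3(\Z)$ with a group of translations of $L_p$. It is built around one observation: the function $2^k1_{[0,1)}$ contains about $2^{kp}$ disjoint pieces, each of which is the image of $1_{[0,1)}$ under an isometry of $L_p(\R)$. Since $2^{kp}$ is much larger than $4^k$, this produces a spectral gap for unitary representations, and the Mazur map carries the gap to $L_q$. We deduce that, up to a bounded error, every cocycle sends disjoint functions to disjoint functions. At $q=p$, the same observation then excludes an invariant measure.

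Section 2 collects the known facts that we use. The group $\Gamma_p$ is constructed in Section 3, and cocycles are analysed in Section 4. The two theorems are proved in Section 5.

\section{Background on isometric actions}

All groups are countable and discrete. We write $(\pi,b)$ for the action with linear part $\pi$ and cocycle $b$, so that $b(gh)=b(g)+\pi(g)b(h)$. Two functions are \emph{disjoint} if their product vanishes almost everywhere. Scalars are real; see Remark \ref{complex} for the complex case.

\subsection{Linear isometries and the Mazur map}

Let $0<q<\infty$, $q\neq2$. By the Banach--Lamperti theorem \cite{La}, every surjective linear isometry of $L_q(Y,\nu)$ has the form
\begin{equation}\label{lamperti}
Uf=a\cdot(f\circ T),
\end{equation}
where $T$ is a nonsingular automorphism of $Y$ and $|a|^q$ is its Radon--Nikodym derivative. This formula extends $U$ to all measurable functions. For $q>2$, it also shows that $\int|f|^2|g|^{q-2}\,d\nu$ does not change when $(f,g)$ is replaced by $(Uf,Ug)$. We will also need the following criterion from \cite{La}: $f,g\in L_q$ are disjoint if and only if
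\begin{equation}\label{clarkson}
\|f+g\|_q^q+\|f-g\|_q^q=2\|f\|_q^q+2\|g\|_q^q.
\end{equation}

For $q\geq1$, the Mazur map $Mf=\mathrm{sgn}(f)|f|^{q/2}$ is a bijection from the unit sphere of $L_q$ onto that of $L_2$, and both $M$ and $M^{-1}$ are uniformly continuous there (Theorem 9.1 in \cite{BL}). By \eqref{lamperti}, if $\pi$ is an isometric representation on $L_q$, then $g\mapsto M\pi(g)M^{-1}$ is an orthogonal representation on $L_2$. The use of this conjugation to transport spectral gaps comes from the proof of Theorem A in \cite{BFGM}.

\subsection{Invariant vectors and fixed points}

Let $1<q<\infty$, and let $H$ act on $L_q$ by linear isometries. For $\xi\in L_q$, let $P_H\xi$ be the unique vector of smallest norm in the closed convex hull of the orbit $H\xi$. By the Alaoglu--Birkhoff theorem \cite{AB}, $P_H$ is a linear projection onto the space of $H$-invariant vectors. It is clear from the definition that $UP_HU^{-1}=P_{UHU^{-1}}$ for every surjective linear isometry $U$.

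We use three facts about fixed points.
\begin{itemize}
\item An action on $L_q$, $1<q<\infty$, with bounded orbits has a fixed point (Lemma 2.14 in \cite{BFGM}).
\item Every action of $SL_3(\Z)$ on $L_q$, $1<q<\infty$, has a fixed point (Theorem B in \cite{BFGM}).
\item If every action of $G$ on $L_2$ has a fixed point, then $G$ has property $(T)$, and every action of $G$ on $L_q$, $1\leq q\leq2$, has a fixed point (Theorem 1.3 in \cite{BFGM}, and \cite{BGM} for $q=1$).
\end{itemize}

\section{Construction of the group $\Gamma_p$}

In this section $p>1$ is arbitrary, and $\beta=2^p$.

\subsection{Step functions and their symmetries}

Let $R=\Z[\beta,\beta^{-1}]$, a countable dense subring of $\R$. From now on, an \emph{interval} is a set $[x,y)$ with $x<y$ in $R$. Let $N$ be the additive subgroup of $L_p(\R)$ generated by the functions $a1_I$, where $a\in\Z[1/2]$ and $I$ is an interval. Let $N^+$ be the subgroup of functions supported in $[0,\infty)$, and put $e=1_{[0,1)}$.

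Let $I$ and $J$ be intervals with $|J|=\beta^{-n}|I|$ for some $n\in\Z$, and let $\varphi:I\to J$ be the increasing affine bijection. Each of the two isometries
$$L_p(I)\to L_p(J),\qquad f\mapsto\pm2^n f\circ\varphi^{-1},$$
is called a \emph{move} from $I$ to $J$. If $I$ and $J$ are disjoint, a move defines an \emph{exchange}. This is the isometry of $L_p(\R)$ which equals the move on $L_p(I)$, its inverse on $L_p(J)$, and the identity on functions vanishing on $I\cup J$. The exchanges generate a signed variant of the Thompson-like groups of \cite{St}.

Let $F$ be the free group on the countable set of exchanges. It acts isometrically on $L_p(\R)$ and preserves $N$. The elements $\gamma u$, $\gamma\in F$, are called the \emph{copies} of $u\in N$. On a fine enough subdivision of any given interval, an element of $F$ acts by moves.

\begin{lem}\label{moves}
\begin{enumerate}
\item[(a)] Let $I_1,\dots,I_k$ be disjoint intervals, and let $J_1,\dots,J_k$ be disjoint intervals. Given a move from $I_i$ to $J_i$ for each $i$, some $\gamma\in F$ extends all these moves.
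\item[(b)] Let $(u_i)$ and $(u_i')$ be two finite families in $N$, each consisting of pairwise disjoint functions. If $u_i'$ is a copy of $u_i$ for each $i$, then some $\gamma\in F$ satisfies $\gamma u_i=u_i'$ for all $i$.
\item[(c)] The copies of $e$ generate $N$, and those which lie in $N^+$ generate $N^+$.
\item[(d)] Let $u\in N$, and let $k\geq1$ and $0\leq n\leq\beta^k$ be integers. Then
$$2^ku=u_1+\dots+u_n+r,$$
where $u_1,\dots,u_n,r\in N$ are pairwise disjoint and each $u_j$ is a copy of $u$.
\end{enumerate}
\end{lem}

\begin{pf}
(a) Put $I_i'=I_i+L$, where the integer $L$ is so large that these intervals miss all the given ones. First exchange each $I_i$ with $I_i'$, and then each $I_i'$ with $J_i$.

(b) Each $u_i$ is carried to $u_i'$ by finitely many moves between subintervals of their supports. Apply (a) to all these moves together.

(c) Let $J$ be an interval, and let $k$ satisfy $\beta^{-k}|J|<1$. Let $J'\subset[0,\infty)$ be an interval of length $1-\beta^{-k}|J|$ which misses $J$. By (a), both functions $\pm2^{-k}1_J+1_{J'}$ are copies of $e$. Their difference is $2^{1-k}1_J$, and $k$ can be arbitrarily large.

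(d) Write $u=\sum_i a_i1_{I_i}$ with disjoint intervals $I_i$. In each $I_i$ choose $n$ disjoint subintervals $I_{i,1},\dots,I_{i,n}$ of length $\beta^{-k}|I_i|$. Put $u_j=\sum_i2^ka_i1_{I_{i,j}}$.
\end{pf}

\subsection{An action of $SL_3(\Z)$}

Let $\Lambda=SL_3(\Z)$, and let $S$ be a finite generating set containing $1$. We realize the symmetries of $N$ inside $\Lambda$.

\begin{prp}\label{glue}
There are a standard $\sigma$-finite measure space $\Omega$, an isometric representation $\sigma$ of $\Lambda$ on $L_p(\Omega)$, a linear isometric inclusion $L_p(\R)\subset L_p(\Omega)$, an inclusion of groups $F\subset\Lambda$, and an element $t\in\Lambda$, such that:
\begin{enumerate}
\item[(a)] $\sigma(\gamma)u=\gamma u$ for all $\gamma\in F$ and $u\in N$;
\item[(b)] $\sigma(ts)N\subset N$ for all $s\in S$.
\end{enumerate}
\end{prp}

We need a ping-pong lemma of a familiar kind (compare \cite{BCH}).

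\begin{lem}\label{pingpong}
Let $B\subset\Lambda$ be a finite set containing $1$. There is a free subgroup $F'\subset\Lambda$ of countably infinite rank such that
$$b_0f_1b_1\cdots f_kb_k\neq1$$
whenever $k\geq1$, $f_1,\dots,f_k\in F'\setminus\{1\}$, $b_0,b_k\in B$ and $b_1,\dots,b_{k-1}\in B\setminus\{1\}$.
\end{lem}

\begin{pf}
The property passes to subgroups, so it suffices to find such a free group of rank two. Fix $g\in\Lambda$ with three distinct positive eigenvalues, and put $g_i=h_igh_i^{-1}$ for $i=1,2$. Each $y\in\{g_1^{\pm1},g_2^{\pm1}\}$ has an attracting point $x_y$ and a repelling line $D_y$ in the real projective plane. The powers $y^n$ converge to $x_y$ uniformly on compact sets which miss $D_y$. We claim that $h_1,h_2\in\Lambda$ can be chosen so that
\begin{equation}\label{generic}
bx_{y'}\notin D_y\quad\text{for all $b\in B$ and all $y,y'$, unless $b=1$ and $y'=y^{-1}$.}
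\end{equation}
Each condition is Zariski open in $(h_1,h_2)$, and $\Lambda\times\Lambda$ is Zariski dense in the irreducible group $SL_3\times SL_3$. So it is enough to satisfy each condition separately, with $h_1,h_2\in SL_3(\R)$.

This is clear if $y$ and $y'$ involve different indices $i$. It is automatic if $b=1$ and $y'=y$. In the remaining case $b\neq1$, so $b$ is not scalar and moves some point $x$. There are lines missing $bx$ which contain $x$, and others which do not. The claim follows because $SL_3(\R)$ is transitive on incident point-line pairs and on non-incident ones.

Choose a point $z$ such that $bz\notin D_y$ and $z\neq bx_y$ for all $b$ and $y$. Choose compact neighbourhoods $U_y$ of the points $x_y$, so small that $z\notin bU_y$ and that $bU_{y'}$ misses $D_y$ in all the cases of \eqref{generic}. For $n$ large, $y^n$ maps these sets $bU_{y'}$, and the points $bz$, into $U_y$.

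Now consider a product as in the statement, where the $f_i$ are nonempty reduced words in $g_1^n$ and $g_2^n$. Applying its letters from right to left, we see that it maps $z$ into some $b_0U_y$. Hence it is not $1$. In particular $g_1^n$ and $g_2^n$ are free.
\end{pf}

\begin{pf}[Proof of Proposition \ref{glue}]
Apply Lemma \ref{pingpong} with $B=SS^{-1}$, and identify $F'$ with $F*\langle t\rangle$.

Let $X=\R\times\{\pm1\}$, with half of the Lebesgue measure on each sheet. We identify $f\in L_p(\R)$ with the function $(x,\eta)\mapsto\eta f(x)$ on $X$. Every exchange $\gamma$ is then induced by a nonsingular piecewise affine bijection $\varphi_\gamma$ of $X$, a negative sign being realized by swapping the sheets.

Write $S=\{s_0,\dots,s_{L-1}\}$. For $s=s_i$, introduce a letter $a_s$, and let $\varphi_{a_s}:X\to X$ translate $[k,k+1)$ onto $[Lk+i,Lk+i+1)$, for each $k\in\Z$ and in each sheet. These maps are injective and have disjoint images. The isometric embeddings which they induce send $N$ into $N$.

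Give each exchange the label $\ell(\gamma)=\gamma\in\Lambda$, and put $\ell(a_s)=ts$. Consider the equivalence relation on $\Lambda\times X$ generated by
$$(g\,\ell(y),x)\sim(g,\varphi_y(x)),$$
where $y$ is an exchange or one of the letters $a_s$. We claim that each class meets each set $\{g\}\times X$ at most once.

Suppose that $(g,x')\sim(g,x)$ with $x\neq x'$. Then some word in the letters $y^{\pm1}$ has label $1$, and the corresponding composition of the partial maps $\varphi_y^{\pm1}$ sends $x'$ to $x$. Cancelling adjacent inverse letters preserves both properties, so we may take the word reduced. It is nonempty. It has no subword $a_s^{-1}a_{s'}$, because for $s\neq s'$ the corresponding map has empty domain.

Substitute $ts$ for each $a_s$. We obtain a product of letters $t^{\pm1}$ and $\gamma^{\pm1}$, separated and flanked by elements of $B$. Two mutually inverse letters are never separated by $1$, since this could only come from a subword $\gamma^{\pm1}\gamma^{\mp1}$, $a_sa_s^{-1}$ or $a_s^{-1}a_{s'}$. After grouping the letters separated by $1$, Lemma \ref{pingpong} shows that the label is not $1$. This contradiction proves the claim.

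Let $\Omega$ be the set of classes. Enumerate $\Lambda$, starting with $1$, and select in each class the point whose first coordinate comes first. By the claim, this identifies $\Omega$ with a Borel subset of $\Lambda\times X$ which contains $\{1\}\times X$. We give $\Omega$ the restricted product measure, so that $L_p(X)\subset L_p(\Omega)$.

The maps $\varphi_y^{\pm1}$ preserve null sets. Hence a subset of $\Omega$ is null if and only if its preimage in $\Lambda\times X$ is null, and the action $g[h,x]=[gh,x]$ is nonsingular. Let $\sigma$ be the associated isometric representation on $L_p(\Omega)$. Since $\ell(y)[1,x]=[1,\varphi_y(x)]$, both (a) and (b) hold.
\end{pf}

\begin{df}{\rm
Let $A$ be the additive subgroup of $L_p(\Omega)$ generated by $\sigma(\Lambda)N$. We set $\Gamma_p=A\rtimes\Lambda$.}
\end{df}

By Lemma \ref{moves}(c), the group $\Gamma_p$ is generated by $S$ and $e$. It contains $N\rtimes F$. It acts on $L_p(\Omega)$ by $(v,g)f=\sigma(g)f+v$, and this \emph{standard action} has unbounded orbits.

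The next lemma reduces the search for fixed points to the subgroup $N$. It enlarges a stabilizer by using the uniqueness of a minimizer, an idea which also underlies \cite{Mi}.

\begin{lem}\label{upgrade}
Let $(\pi,b)$ be an action of $\Gamma_p$ on $L_q$, $1<q<\infty$. If $b$ vanishes on $\Lambda$ and is bounded on $N$, then $\Gamma_p$ has a fixed point.
\end{lem}

\begin{pf}
For $g\in\Lambda$, let $C_g$ be the set of points fixed by the subgroup $\sigma(g)N$ of $A$. The set $C_1$ is nonempty, closed and convex, and $C_g=\pi(g)C_1$. Let $z_g$ be the unique point of smallest norm in $C_g$. Then $z_g=\pi(g)z_1$, so all these points have the same norm.

For $s\in S$, Proposition \ref{glue}(b) gives $C_{t^{-1}}\subset C_s$. By uniqueness, $z_s=z_{t^{-1}}$. Since $1\in S$, we get $\pi(s)z_1=z_1$ for all $s\in S$. Thus $z_1$ is fixed by $\Lambda$ and by $N$, which together generate $\Gamma_p$.
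\end{pf}

\section{Cocycles on the group of step functions}

In this section $p>2$, so that $\beta>4$. Our aim is the following result.

\begin{prp}\label{structure}
Let $2\leq q<\infty$, and let $(\pi,b)$ be an action of $N\rtimes F$ on $L_q$ such that $b$ vanishes on $F$. There is a cocycle $c:N\to L_q$ for $\pi|_N$ such that:
\begin{enumerate}
\item[(a)] $c(\gamma u)=\pi(\gamma)c(u)$ for all $\gamma\in F$ and $u\in N$;
\item[(b)] $b-c$ is bounded on $N$;
\item[(c)] if $u,v\in N$ are disjoint, then $c(u+v)=c(u)+c(v)$, and $c(u)$ and $c(v)$ are disjoint.
\end{enumerate}
If $q=2$, then $c=0$.
\end{prp}

\subsection{A spectral gap}

For $w\in N$, let $F_w$ be the stabilizer of $w$ in $F$. The next lemma is a discrete relative of a classical fact: for $p>2$, a continuous positive definite function on $L_p(0,1)$ which depends only on the norm is constant. The use of exchangeable sequences for such questions goes back at least to \cite{BDK}.

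\begin{lem}\label{hilbert}
There is a constant $C=C(p)$ with the following property. Let $\rho$ be a unitary or orthogonal representation of $N\rtimes F$. Let $w\in N$ be supported in $(-\infty,0)$, and let $\xi$ be a unit vector fixed by $F_w$. Then
$$\|\rho(u)\xi-\xi\|\leq C\,\|\rho(e)\xi-\xi\|\quad\text{for all }u\in N^+.$$
\end{lem}

\begin{pf}
We may complexify $\rho$. Let $\mu$ be the spectral measure of $\xi$ on the dual group of $N^+$. We regard $Z_u(\chi)=\chi(u)$ as a random variable, so that $\E Z_u=\langle\rho(u)\xi,\xi\rangle$. By Lemma \ref{moves}(b), applied with $w$ added to both families, the joint law of $(Z_{u_i})$ for a finite disjoint family $(u_i)$ in $N^+$ does not change when the $u_i$ are replaced by disjoint copies in $N^+$.

In particular, if $e_j=1_{[j,j+1)}$, then the sequence $(Z_{e_j})_{j\geq0}$ is exchangeable. Its averages therefore converge in $L_2(\mu)$ to a random variable $m$ with $|m|\leq1$.

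Let $u_1,\dots,u_n,r\in N^+$ be pairwise disjoint, where the $u_i$ are copies of $e$. We claim that
\begin{equation}\label{definetti}
\E\,[Z_{u_1}\cdots Z_{u_n}Z_r\mid m]=m^n\,\E\,[Z_r\mid m].
\end{equation}
Indeed, $m$ is a limit of averages over arbitrarily large indices. Hence the joint law of $(Z_{u_1},\dots,Z_{u_n},Z_r,m)$ does not change when $u_n$ is replaced by $e_j$ with $j$ large. Averaging over $j$ replaces $Z_{u_n}$ by $m$ in the conditional expectation, and \eqref{definetti} follows by induction on $n$.

Thus $\E[Z_u\mid m]=m$ for every copy $u\in N^+$ of $e$. This has two consequences. First, $m$ is real, since $-e$ is a copy of $e$. Second, $Z_u=1$ almost surely on the event $\{m=1\}$. By Lemma \ref{moves}(c), the latter holds for every $u\in N^+$, and so
\begin{equation}\label{mass}
\|\rho(u)\xi-\xi\|^2\leq4\,\mu(m\neq1)\quad\text{for all }u\in N^+.
\end{equation}

Since $\beta>4$, we can fix $k$ such that $n=\lfloor\beta^k\rfloor>4^k$. Decomposing $2^ke$ by Lemma \ref{moves}(d) and using \eqref{definetti}, we get $|\E[Z_e^{2^k}\mid m]|\leq|m|^n$. On the other hand, $1-\mathrm{Re}\,z^{2^k}\leq4^k(1-\mathrm{Re}\,z)$ whenever $|z|=1$. Therefore
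$$1-|m|^n\leq4^k(1-m)\quad\text{almost surely.}$$
As $x\to1$, the ratio $(1-x^n)/(1-x)$ tends to $n>4^k$. So there is $\delta=\delta(p)>0$ such that, almost surely, $m=1$ or $m\leq1-\delta$. It follows that
$$\delta\,\mu(m\neq1)\leq\E(1-m)=1-\mathrm{Re}\,\E Z_e=\tfrac12\|\rho(e)\xi-\xi\|^2.$$
Together with \eqref{mass}, this proves the lemma.
\end{pf}

\begin{lem}\label{gap}
Let $\pi$ be an isometric representation of $N\rtimes F$ on $L_q$, $2\leq q<\infty$. There is $\varepsilon>0$ with the following property. If $w\in N$ is supported in $(-\infty,0)$, if $\xi\in L_q$ is fixed by $F_w$, and if $P_{N^+}\xi=0$, then
$$\varepsilon\|\xi\|_q\leq\|\pi(e)\xi-\xi\|_q.$$
\end{lem}

\begin{pf}
We may assume that $\|\xi\|_q=1$. Apply Lemma \ref{hilbert} to $\rho=M\pi M^{-1}$ and to the vector $M\xi$, where $M$ is the Mazur map (the identity if $q=2$). By the uniform continuity of $M$ and $M^{-1}$, there is $\varepsilon>0$, independent of $w$ and $\xi$, such that $\|\pi(e)\xi-\xi\|_q<\varepsilon$ implies $\|\pi(u)\xi-\xi\|_q\leq1/2$ for all $u\in N^+$. In that case $\|P_{N^+}\xi-\xi\|_q\leq1/2$, which contradicts $P_{N^+}\xi=0$.
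\end{pf}

\subsection{Proof of Proposition \ref{structure}}

Since $b$ vanishes on $F$, we have $b(\gamma w)=\pi(\gamma)b(w)$ for $\gamma\in F$ and $w\in N$. Let $w^\perp$ be the subgroup of elements of $N$ which are disjoint from $w$, and define
$$c(w)=P_{w^\perp}b(w).$$
Property (a) holds because $\gamma(w^\perp)=(\gamma w)^\perp$.

\medskip\noindent\emph{Step 1: $c$ is a cocycle.}
For an interval $I$, let $N_I$ be the subgroup of elements of $N$ supported in $I$. We claim that
\begin{equation}\label{local}
P_Hb(w)=c(w)\quad\text{for every subgroup $H$ with }N_I\subset H\subset w^\perp.
\end{equation}
Consider a convex combination $\sum_i\lambda_i\pi(u_i)b(w)$ with $u_i\in w^\perp$. The supports of the $u_i$ can be contracted into $I$. So by Lemma \ref{moves}(a) there is $\gamma\in F_w$ with $\gamma u_i\in N_I$ for all $i$. Applying $\pi(\gamma)$, we obtain the vector $\sum_i\lambda_i\pi(\gamma u_i)b(w)$, which has the same norm. Hence $\|P_Hb(w)\|_q\leq\|c(w)\|_q$. But $P_Hb(w)$ lies in the closed convex hull of $\pi(w^\perp)b(w)$, where $c(w)$ is the only vector of smallest norm. This proves \eqref{local}.

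Given $u,v\in N$, choose an interval $I$ which misses both supports. The projection $P_{N_I}$ commutes with $\pi(N)$. Applying it to $b(u+v)=b(u)+\pi(u)b(v)$ gives
$$c(u+v)=c(u)+\pi(u)c(v).$$
In particular $\|c(u+v)\|_q\leq\|c(u)\|_q+\|c(v)\|_q$. If $u$ and $v$ are disjoint, then $\pi(u)$ fixes $c(v)$, and so $c(u+v)=c(u)+c(v)$.

\medskip\noindent\emph{Step 2: $b-c$ is bounded.}
By (a), it suffices to consider $w$ supported in $(-\infty,0)$. The vector $\xi=b(w)-c(w)$ is fixed by $F_w$, and $P_{N^+}\xi=0$ by \eqref{local}. Since $\pi(e)$ fixes $c(w)$ and $N$ is abelian,
$$\pi(e)\xi-\xi=\pi(e)b(w)-b(w)=\pi(w)b(e)-b(e).$$
Lemma \ref{gap} now gives $\|b(w)-c(w)\|_q\leq2\|b(e)\|_q/\varepsilon$.

\medskip\noindent\emph{Step 3: sums of copies.}
Let $u\in N$ and $k\geq1$. We claim that every sum $x$ of at most $\beta^k$ disjoint copies of $u$ satisfies
\begin{equation}\label{sums}
\|c(x)\|_q\leq2^k\|c(u)\|_q.
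\end{equation}
Apply Lemma \ref{moves}(d) to $u/2$. It gives $2^{k-1}u=y+r$, where $y$ and $r$ are disjoint and $2y$ is a copy of $x$. The function $y-r$ is a copy of $y+r$. Hence
$$\|c(2y)\|_q\leq\|c(y+r)\|_q+\|c(y-r)\|_q=2\|c(2^{k-1}u)\|_q\leq2^k\|c(u)\|_q.$$

\medskip\noindent\emph{Step 4: disjointness.}
Let $u,v\in N$ be disjoint, and put $n=\lfloor\beta^k\rfloor$. Choose disjoint copies $u_1,\dots,u_n$ of $u$, all disjoint from $v$. By additivity and \eqref{sums}, every signed sum $\sum_j\pm c(u_j)$ has norm at most $2^{k+1}\|c(u)\|_q$. Averaging over the signs and using $q\geq2$, we obtain
$$\Big\|\Big(\sum_{j=1}^n|c(u_j)|^2\Big)^{1/2}\Big\|_q\leq2^{k+1}\|c(u)\|_q.$$
If $q=2$, this reads $\lfloor\beta^k\rfloor\,\|c(u)\|_2^2\leq4^{k+1}\|c(u)\|_2^2$. Since $\beta>4$, letting $k\to\infty$ gives $c(u)=0$.

Suppose that $q>2$. By Lemma \ref{moves}(b), each pair $(c(u_j),c(v))$ is the image of $(c(u),c(v))$ under some $\pi(\gamma)$. By H\"older's inequality,
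$$\lfloor\beta^k\rfloor\int|c(u)|^2|c(v)|^{q-2}=\int\sum_{j=1}^n|c(u_j)|^2\,|c(v)|^{q-2}\leq4^{k+1}\|c(u)\|_q^2\,\|c(v)\|_q^{q-2}.$$
Letting $k\to\infty$, we find that the integral on the left vanishes. Thus $c(u)$ and $c(v)$ are disjoint. \hfill$\blacksquare$

\section{Fixed points and invariant measures}

\subsection{Proof of Theorem \ref{main}}

We begin with two elementary lemmas. The first is the obstruction to an invariant measure, and the second is the obstruction to a formal coboundary.

\begin{lem}\label{nomeasure}
Let $f\in L_p(Y,\nu)$. Suppose that, for every $k\geq1$, we can write $2^kf=f_1+\dots+f_n+f'$ with $n=\lfloor2^{kp}\rfloor$, where the summands are pairwise disjoint and each $|f_j|$ has the same distribution as $|f|$. Then $f=0$.
\end{lem}

\begin{pf}
For $\tau>0$ we have $\lfloor2^{kp}\rfloor\,\nu(|f|>\tau)\leq\nu(|f|>2^{-k}\tau)$. By dominated convergence, $s^p\,\nu(|f|>s)\to0$ as $s\to0$. So the right-hand side is $o(2^{kp})$, and $\nu(|f|>\tau)=0$.
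\end{pf}

\begin{lem}\label{noformal}
Let $U$ be an isometry of $L_p(Y,\nu)$ of the form \eqref{lamperti}, and let $f\in L_p$ satisfy $Uf=f$. If there is a measurable function $h$ such that $(U^nh-h)/n\to f$ in $L_p$, then $f=0$.
\end{lem}

\begin{pf}
For every measurable function $g$ we have $U(gf)=(g\circ T)f$. Hence $T$ preserves the set $\{f\neq0\}$ and the finite measure $\nu'=|f|^p\nu$. Put $g=h/f$ on this set. By assumption, $(g\circ T^n-g)/n\to1$ in $L_p(\nu')$. The same sequence tends to $0$ in $\nu'$-measure, because all the functions $g\circ T^n$ have the same distribution. Therefore $\nu'=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
The standard action of $\Gamma_p$ on $L_p(\Omega)$ has unbounded orbits. For $q>p$, the theorem of Marrakchi and de la Salle recalled in the introduction turns it into an unbounded action on $L_q$ which is measure-preserving and whose cocycle is a formal coboundary. This proves the existence statements.

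Now let $(\pi,b)$ be an action of $\Gamma_p$ on $L_q$, with $2\leq q<\infty$. The subgroup $\Lambda$ has a fixed point, which we take as the origin. This changes $b$ by a coboundary, and so affects none of the hypotheses in the theorem. Let $c$ be given by Proposition \ref{structure}. If $c=0$, then $b$ is bounded on $N$, and $\Gamma_p$ has a fixed point by Lemma \ref{upgrade}.

For $q=2$ we know that $c=0$. Hence $\Gamma_p$ has property $(T)$, and all the assertions about $1\leq q\leq2$ follow from Section 2.2.

Assume from now on that $q>2$. Fix $a\in\Z[1/2]$. By Proposition \ref{structure}, the quantity $\|c(a1_I)\|_q^q$ depends only on the length of $I$, and it is a nonnegative additive function of this length. Such a function is monotone, hence linear. So
$$\|c(a1_I)\|_q^q=\kappa(a)\,|I|$$
for some $\kappa(a)\geq0$. Since $2a1_I$ is a copy of $a1_J$ when $|J|=\beta|I|$, we have $\kappa(2a)=2^p\kappa(a)$.

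Every element of $N$ is a disjoint sum of functions $w=a1_I$. It therefore suffices to show, in each case, that $f=c(w)$ vanishes. Since $c(2w)=f+\pi(w)f$, we have
\begin{equation}\label{scaling}
\|f+\pi(w)f\|_q^q=2^p\,\|f\|_q^q.
\end{equation}

\emph{The case $q<p$.} The left-hand side of \eqref{scaling} is at most $2^q\|f\|_q^q$, so $f=0$. This completes the proof of (i).

\emph{The case $q=p$.} By \eqref{scaling} and strict convexity, $\pi(w)f=f$. Hence $c(nw)=nf$ for all $n\geq1$.

Suppose that the action is measure-preserving. By Lemma \ref{moves}(d), write $2^kw=w_1+\dots+w_n+r$ with $n=\lfloor2^{kp}\rfloor$. Then
$$2^kf=c(w_1)+\dots+c(w_n)+c(r),$$
and the summands are pairwise disjoint. Each $c(w_j)$ has the form $\pi(\gamma)f$, so its modulus has the distribution of $|f|$. By Lemma \ref{nomeasure}, $f=0$.

Suppose instead that $b$ is a formal coboundary. Since $b-c$ is bounded, $b(nw)/n\to f$ in $L_p$. Lemma \ref{noformal}, applied to $U=\pi(w)$, gives $f=0$. This completes the proof of (ii).

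\emph{The case of $\ell_q$.} Cut $I$ into finitely many intervals $I_j$ of length at most $\eta$. Then $f$ is the disjoint sum of the sequences $c(a1_{I_j})$. Consequently
$$\|f\|_\infty\leq\max_j\|c(a1_{I_j})\|_q\leq(\kappa(a)\eta)^{1/q}.$$
Since $\eta>0$ is arbitrary, $f=0$. This proves (iii).
\end{pf}

\subsection{Proof of Theorem \ref{exact}}

\emph{(a) implies (b).} Let $p>1$, $p\neq2$, and let $\alpha$ be the standard action of $\Gamma_p$, which was defined for all $p>1$. Suppose that $\alpha'=(\pi,b)$ is as in (a). Then $b$ vanishes on $\Lambda$, so $b(\gamma u)=\pi(\gamma)b(u)$ for $\gamma\in F$ and $u\in N$. Moreover,
$$\|b(u)-b(v)\|_p=\|b(u-v)\|_p=\|u-v\|_p\quad\text{for all }u,v\in N.$$
The group $N$ contains the midpoint of any two of its elements, and $L_p$ is strictly convex. Hence $b|_N$ preserves midpoints. Since $b(0)=0$, it is additive. By \eqref{clarkson}, it sends disjoint functions to disjoint functions. Lemma \ref{moves}(d) now shows that $b(e)$ satisfies the hypothesis of Lemma \ref{nomeasure}. This contradicts $\|b(e)\|_p=1$.

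\medskip\noindent\emph{(b) implies (a).} For $p=2$, the Gaussian construction realizes the norm of any Hilbert space cocycle by a cocycle of a probability measure preserving action (Proposition 3.1 in \cite{MS}).

Let $p\leq1$, and let $G$ act on $L_p(X,\mu)$. By \eqref{lamperti}, we can write
$$(\alpha(g)f)(x)=a_g(x)f(g^{-1}x)+b(g)(x),\qquad|a_g|^p=\frac{dg_*\mu}{d\mu}.$$
After removing a null set, $G$ acts on $X\times\R$ by
$$g(x,s)=\big(gx,\ a_g(gx)s+b(g)(gx)\big).$$
This action is affine on the fibres, and it takes the graph of $f$ to the graph of $\alpha(g)f$.

If $p<1$, let $W$ be the space of bounded real segments $(s,s')$, $s<s'$, with the measure $(s'-s)^{p-2}\,ds\,ds'$. If $p=1$, let $W$ be the space of open half-lines of $\R$, of both directions, with Lebesgue measure on the endpoint. In both cases an affine map of slope $a$ multiplies the measure of $W$ by $|a|^p$. Hence the induced action of $G$ on $X\times W$ preserves the product measure.

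The elements of $W$ which contain exactly one of the points $0$ and $1$ form a set of finite positive measure. (For $p<1$, this measure is $2/(p(1-p))$.) We normalize it to be $1$. For $f\in L_p(X,\mu)$, put
$$E_f=\{(x,J)\in X\times W: f(x)\in J\}.$$
Then $gE_f=E_{\alpha(g)f}$, and $E_f\triangle E_0$ has measure $\|f\|_p^p$. So the cocycle $g\mapsto1_{gE_0}-1_{E_0}$ defines the required action on $L_p(X\times W)$. \hfill$\blacksquare$

\begin{rem}{\rm
The stronger form of the question in \cite{MS} also asks that the new cocycle be the formal coboundary of a bounded function. For countable groups, this can always be arranged if and only if $p\leq1$. The proof above gives such a cocycle for $p\leq1$. For $p>1$, a cocycle of $\Z$ with $\|b(n)\|_p=|n|$ has the form $b(n)=nf$ with $f$ invariant, by strict convexity. By Lemma \ref{noformal}, it is not a formal coboundary.}
\end{rem}

\begin{rem}\label{complex}{\rm
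Both theorems also hold for complex scalars, which are used in \cite{MS}. For $q\neq2$, the map sending $f$ to $(y,z)\mapsto\mathrm{Re}(zf(y))$ is a multiple of an isometric embedding of complex $L_q(Y)$ into real $L_q(Y\times S^1)$. By the complex form of \eqref{lamperti}, every action extends along this embedding. Invariant measures and formal coboundaries are preserved. This reduces everything to the real case except Theorem \ref{main}(iii), whose proof applies to complex sequences without change.}
\end{rem}

Infinite hyperbolic groups act properly on $\ell_q$ for large $q$ by \cite{Yu}, so they cannot satisfy Theorem \ref{main}(iii). Our construction leaves the following open.

\begin{q}{\rm
Is there a finitely presented group with the properties listed in Theorem \ref{main}?}
\end{q}

\end{document}
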